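\documentclass[11pt, letterpaper]{amsart}
\usepackage{amsmath, amssymb, enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ass}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Real}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\prob}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\I}{\mathbb I}
\newcommand{\C}{\mathcal C}
\newcommand{\M}{\mathcal M}
\newcommand{\A}{\mathcal A}
\newcommand{\D}{\mathcal D}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\W}{\mathcal W}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\begin{document}

\title[Epstein-Zin optimization under minimal assumptions]{Consumption investment optimization with Epstein-Zin utility under minimal assumptions}
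\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the finite horizon consumption investment problem with Epstein-Zin utility in semimartingale markets with no unbounded profit with bounded risk. There is never a duality gap. If the risk aversion $\gamma$ or the elasticity of intertemporal substitution $\psi$ exceeds one, a finite value implies that an optimal strategy exists. This implication fails whenever both are less than one. In Brownian markets with $\gamma>1$ or $\psi>1$, if the associated backward stochastic differential equation has any solution, then it has a minimal one, and this one generates the optimal strategy and the state price density. When $\gamma,\psi>1$, these conclusions hold in every non-exploding diffusion model with locally bounded coefficients, with no Lyapunov function, moment condition, or parameter restriction.
\end{abstract}

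\keywords{Consumption investment optimization, Epstein-Zin utility, Convex duality, Backward stochastic differential equation}

\maketitle

\section{Introduction}

The stochastic differential utility of Epstein-Zin type \cite{DE} has one parameter $\gamma$ for risk aversion and another, $\psi$, for the elasticity of intertemporal substitution. Long run risk models such as \cite{BY} take both larger than one and let unbounded state variables drive the investment opportunities. For time separable power utility, the theory of \cite{KS99, KS03, CCFM} shows that, in the absence of arbitrage, an optimal strategy exists as soon as the value is finite. We ask whether the same is true for Epstein-Zin utility, and which solution of the associated backward stochastic differential equation (BSDE) describes the optimizer.

The existing finite horizon results require integrability of the market. Schroder and Skiadas \cite{SS} and Kraft, Seiferling, and Seifried \cite{KSS} assume a bounded market price of risk. Xing \cite[Theorems 2.14 and 2.16]{Xing} treats Markovian models with unbounded market price of risk when $\gamma,\psi>1$, by the method of \cite{HIM}. He assumes a lower bound on the coefficients, a change of measure with an integrability condition, a Lyapunov function, and a moment condition on a martingale measure. Optimality is proved within a permissible class that depends on the BSDE solution. Matoussi and Xing \cite{MX} introduce a dual problem and remove permissibility. They close the duality gap for bounded coefficients, and for Markovian models under further conditions on the state variable. Hu, Liang, and Tang \cite{HLT}, who also allow constraints, and Feng, Tian, and Zheng \cite{FTZ} cover non-Markovian Brownian markets under exponential moment conditions on the market price of risk. Monoyios and Mostovyi \cite{MM} obtain an optimizer for $\gamma,\psi>1$ in perturbations of a Brownian model in which duality is assumed. They require nonnegative interest rates and a state price density $D$ with $\E\int_0^TD_t^{1-\psi}dt<\infty$. The works \cite{HHJ, BL, Tai} concern the infinite horizon problem, with $\gamma$ and $\psi$ on opposite sides of one.

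This paper improves the finite horizon theory in three ways.

First, Theorem \ref{thm:exist} answers the existence question in general semimartingale markets. There is no duality gap for any $\gamma$ and $\psi$. A finite value implies existence when $\gamma>1$ or $\psi>1$, and Proposition \ref{prop:counter} shows that this range cannot be enlarged. Theorem \ref{thm:structure} then gives the optimal consumption rule and shows that the utility gradient is a state price density. For $\gamma>1$ or $\psi>1$, its hypothesis is necessary as well as sufficient.

Second, Theorem \ref{thm:bsde} identifies the optimizer in Brownian markets with the minimal solution of the BSDE in \cite{Xing}. Solutions are not required to have any integrability.

Third, for $\gamma,\psi>1$ we show that our hypothesis holds automatically in diffusion models. Corollary \ref{cor:markov} is the main result of \cite{Xing} with Assumptions 2.7, 2.10, and 2.11, the lower bound in Assumption 2.6, and permissibility all removed. In particular, the Heston and Kim-Omberg models need no parameter restrictions.

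The earlier verification arguments solve the BSDE first and then prove that an exponential local martingale is a martingale. We go in the opposite direction. We start from the variational representation of recursive utility due to Geoffard \cite{Geo}, El Karoui, Peng, and Quenez \cite{EPQ}, and Dumas, Uppal, and Wang \cite{DUW}, which also underlies \cite{MX}. We parametrize it by a random probability density in time rather than by a discount rate. One of the primal and dual problems then becomes a jointly convex program, which we solve by compactness. The BSDE is read off from the first order conditions. A uniform integrability argument is borrowed from \cite{KS03}. The description of the value as a minimal solution is modeled on the result of Nutz \cite{Nutz} for power utility. An extension of Epstein-Zin utility to all consumption streams was constructed by other means in \cite{HHJ}.

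Section \ref{sec:main} states the results, Section \ref{sec:ex} contains the examples, and the appendices contain the proofs.

\section{Main results}\label{sec:main}

\subsection{Epstein-Zin preferences}\label{sec:pref}

Let $(\Omega,\F,(\F_t)_{0\le t\le T},\prob)$ satisfy the usual conditions, with $\F_0$ trivial, and write $\E_t=\E[\,\cdot\,|\F_t]$. Let $\kappa$ be Lebesgue measure on $[0,T]$ plus a unit mass at $T$. For an optional process $x$, put
\[
 \av{x}:=\E\int_{[0,T]}x\,d\kappa=\E\Big[\int_0^Tx_t\,dt+x_T\Big].
\]
``Almost everywhere'' refers to $\prob\otimes\kappa$. We write $x\gg0$ if $\inf_tx_t>0$ a.s., and we use the convention $0\cdot\infty=0$. The class of nonnegative optional processes is $\C$. A plan $c\in\C$ consists of a consumption rate on $[0,T)$ and a bequest $c_T$.

Fix $\delta>0$ and $\gamma,\psi\in(0,\infty)\setminus\{1\}$. We leave out the time separable case $\gamma\psi=1$, for which see \cite{CCFM,Nutz}. Set
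\[
 p:=1-\gamma,\qquad \theta:=\frac{1-\gamma}{1-1/\psi}\notin\{0,1\},\qquad
 f(c,v):=\delta\,\frac{c^{1-1/\psi}}{1-1/\psi}\,(pv)^{1-1/\theta}-\delta\theta v .
\]
A \emph{utility process} for $c$ is a c\`adl\`ag adapted process $V$ such that $pV\gg0$, $V_T=c_T^p/p$, $\int_0^T|f(c_s,V_s)|ds<\infty$ a.s., and $V+\int_0^\cdot f(c_s,V_s)ds$ is a local martingale. We call it \emph{classical} if it is of class $D$. Since $f(c,v)+\delta\theta v$ has constant sign, localization and monotone convergence show that a classical $V$ satisfies the usual equation
\[
 V_t=\E_t\Big[\int_t^Tf(c_s,V_s)\,ds+c_T^p/p\Big].
\]
The utilities constructed in \cite[Proposition 2.2]{Xing} are classical.

To compare all plans, we use a formula that always makes sense. Let
\[
 \M:=\Big\{m\in\C:\int_{[0,T]}m\,d\kappa=1\text{ a.s.}\Big\},\qquad K^m_t:=1-\int_0^tm_s\,ds,
\]
so that $K^m_T=m_T$. Let $g_t:=\delta^\theta e^{-\delta\theta t}$ for $t<T$, and $g_T:=e^{-\delta\theta T}$. Define
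\begin{equation}\label{eq:Phi}
 j(m,c):=g\,m^{1-\theta}c^p,\quad J(m,c):=\av{j(m,c)},\quad
 \Phi(c):=\begin{cases}\inf_{m\in\M}J(m,c),&\theta\notin(0,1),\\ \sup_{m\in\M}J(m,c),&\theta\in(0,1).\end{cases}
\end{equation}

\begin{prop}\label{prop:rep}
If $V$ is a utility process for $c$, then $\Phi(c)\le pV_0$, and $J(m,c)\le pV_0$ for some $m\in\M$ with $m_T>0$ a.s. If $V$ is classical, then $\Phi(c)=pV_0$.
\end{prop}

We define the \emph{utility} of any $c\in\C$ to be $\Phi(c)/p$. It is nondecreasing in $c$, and it equals the usual Epstein-Zin utility whenever $c$ has a classical utility process.

\subsection{Consumption investment optimization}\label{sec:opt}

The riskless asset is $S^0=\exp(\int_0^\cdot r_sds)$, where $r$ is optional and $\int_0^T|r_s|ds<\infty$ a.s. The discounted risky prices form an $\Real^n$-valued semimartingale $\tilde S$. A pair $(\W,c)$, with $c\in\C$, is \emph{admissible} from $w>0$ if, for some predictable $\tilde S$-integrable $\vartheta$,
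\[
 \frac{\W}{S^0}=w+\int_0^\cdot\vartheta_s\,d\tilde S_s-\int_0^\cdot\frac{c_s}{S^0_s}\,ds\ge0,\qquad c_T=\W_T .
\]
The value $v(w)$ is the supremum of $\Phi(c)/p$ over all such pairs.

A \emph{deflator} is a strictly positive c\`adl\`ag process $D$ with $D_0=1$ such that $D\W+\int_0^\cdot D_sc_sds$ is a local martingale for each admissible pair. \emph{We assume throughout that a deflator exists.} This is equivalent to no unbounded profit with bounded risk \cite{CCFM}. Nonnegative supermartingales are absorbed at zero. Hence $D\gg0$, and $c_T>0$ a.s.\ implies $\W\gg0$.

Let $\A$ be the set of $c\in\C$ dominated by a plan admissible from $1$. We use the following result from \cite[Section 3]{CCFM}:
\begin{equation}\label{eq:polar}
 c\in\A\iff\av{cD}\le1\text{ for every deflator }D .
\end{equation}
The dual domain is $\D:=\{D\in\C:\av{cD}\le1\text{ for all }c\in\A\}$. Define $j',J',\Phi'$ by \eqref{eq:Phi} with $(p,\theta,g)$ replaced by the \emph{conjugate} triple
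\begin{equation}\label{eq:conj}
 p':=\frac{p}{p-1},\qquad 1-\theta':=\frac{1-\theta}{1-p},\qquad g':=g^{1/(1-p)} .
\end{equation}
Conjugation is an involution. Since $\theta'=\theta/(\gamma\psi)$, it preserves each of the ranges $\theta<0$, $0<\theta<1$, and $\theta>1$. Put
\[
 \Theta:=\sup_{D\in\D}\Phi'(D)\ \text{ if }\gamma>1,\qquad \Theta:=\inf_{D\in\D}\Phi'(D)\ \text{ if }\gamma<1 .
\]

\begin{thm}\label{thm:exist}
\begin{enumerate}[i)]
\item For all $\gamma$ and $\psi$, we have $(1-\gamma)v(w)=w^{1-\gamma}\Theta^\gamma\in(0,\infty]$.
\item Suppose $\gamma>1$ or $\psi>1$. If $v(w)$ is finite, then an optimal admissible pair exists.
\end{enumerate}
\end{thm}

Minimizing over $y$ shows that i) is the identity $v(w)=\inf_{y>0,D\in\D}\{\frac{\gamma}{1-\gamma}\Phi'(yD)+wy\}$. This is the absence of a gap for the dual problem of \cite{MX}, in its variational form.

To describe the optimizer we need the following condition.

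\begin{ass}\label{ass}
\begin{enumerate}[a)]
\item If $\theta>0$: the value $v(1)$ is finite.
\item If $\gamma,\psi>1$: $J(m,c)<\infty$ for some admissible $c$ and some $m\in\M$ with $m_T>0$ a.s.
\item If $\gamma,\psi<1$: $\av{D^{1-1/\gamma}}<\infty$ for some deflator $D$.
\end{enumerate}
\end{ass}

By Proposition \ref{prop:rep}, b) holds as soon as a single admissible plan has a utility process. It also holds when $r$ is bounded from below.

\begin{thm}\label{thm:structure}
Under Assumption \ref{ass} there is an a.e.\ unique optimal plan $c^*$. Its wealth satisfies $\W^*\gg0$, and there is a semimartingale $L\gg0$ with $L_T=1$ such that the following hold.
\begin{enumerate}[i)]
\item The process $V^*:=(\W^*)^{1-\gamma}L/(1-\gamma)$ is a utility process for $c^*$, $v(w)=V^*_0$, and
\[
 c^*=\delta^\psi L^{-\psi/\theta}\,\W^*\quad\text{a.e.\ on }[0,T).
\]
\item Let
\[
 D^*_t:=\exp\Big(\int_0^t\big((\theta-1)\delta^\psi L_s^{-\psi/\theta}-\delta\theta\big)ds\Big)\frac{(\W^*_t)^{-\gamma}L_t}{w^{-\gamma}L_0}.
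\]
Then $D^*\W+\int_0^\cdot D^*_sc_sds$ is a supermartingale for every admissible pair, and a martingale for $(\W^*,c^*)$.
\item The process $V^*$ is classical and $D^*$ attains $\Theta$, except possibly when $\gamma,\psi>1$ and $L$ is unbounded. If $\gamma,\psi>1$ and $r$ is bounded from below, then $L$ is bounded.
\end{enumerate}
\end{thm}

Up to a constant, $D^*$ is the utility gradient $\exp(\int_0^\cdot\partial_vf(c^*_s,V^*_s)ds)\,\partial_cf(c^*,V^*)$ of \cite{DS,SS}.

\begin{rem}
Conclusion i) implies a) and b), so these conditions are necessary. Condition c) is only claimed to be sufficient. By Proposition \ref{prop:counter}, it cannot be replaced by finiteness of the value.
\end{rem}

We now specialize to a \emph{Brownian market}. The filtration is generated by a $d$-dimensional Brownian motion $B$, and
\[
 d\tilde S_t=\mathrm{diag}(\tilde S_t)\,\sigma_t(\lambda_t\,dt+dB_t),\qquad \int_0^T(|\sigma_t|^2+|\lambda_t|^2)dt<\infty\ \text{ a.s.}
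\]
Let $\Pi$ be the orthogonal projection onto the range of $\sigma^\top$, and normalize $\lambda=\Pi\lambda$. Then $\mathcal E(-\int\lambda\cdot dB)/S^0$ is a deflator. A positive wealth process invested in the proportions $\pi$ has volatility $\nu=\sigma^\top\pi$. Consider the BSDE
\begin{equation}\label{eq:bsde}
 Y_t=\int_t^TH(s,Y_s,Z_s)\,ds-\int_t^TZ_s\cdot dB_s,
\end{equation}
where
\[
 H(t,y,z):=\frac12|z|^2+\frac{1-\gamma}{2\gamma}|\lambda_t+\Pi_tz|^2+(1-\gamma)r_t-\delta\theta+\frac\theta\psi\delta^\psi e^{-\psi y/\theta}.
\]
A \emph{solution} is any progressively measurable pair satisfying \eqref{eq:bsde}, with $Y$ continuous and $\int_0^T|Z_t|^2dt<\infty$ a.s. It is \emph{minimal} if $Y\le\tilde Y$ for every solution $(\tilde Y,\tilde Z)$. Each solution generates a strategy and a local martingale through
\begin{equation}\label{eq:feedback}
 \nu=\sigma^\top\pi=\frac1\gamma(\lambda+\Pi Z),\qquad \frac c\W=\delta^\psi e^{-\psi Y/\theta},\qquad Q:=\mathcal E\Big(\int(Z+p\nu)\cdot dB\Big).
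\end{equation}
If $\Sigma=\sigma\sigma^\top$ is invertible and $\mu=\sigma\lambda$, the portfolio is $\pi=\frac1\gamma\Sigma^{-1}(\mu+\sigma Z)$.

\begin{thm}\label{thm:bsde}
Consider a Brownian market.
\begin{enumerate}[i)]
\item Under Assumption \ref{ass}, \eqref{eq:bsde} has a minimal solution $(Y,Z)$, and $L=e^Y$. The strategy \eqref{eq:feedback} generated by this solution is optimal among all admissible strategies, and
\[
 v(w)=\frac{w^{1-\gamma}}{1-\gamma}\,e^{Y_0}.
\]
\item If $\gamma>1$ or $\psi>1$, then Assumption \ref{ass} holds if and only if \eqref{eq:bsde} has a solution.
\item A solution for which $Q$ is a martingale is minimal.
\item If $\gamma,\psi>1$ and $r+\frac1{2\gamma}|\lambda|^2$ is bounded from below, then Assumption \ref{ass} holds. For the minimal solution, $Y$ is bounded from above and $Q$ is a martingale.
\item Let Assumption \ref{ass} hold. If $B=(W,W^\bot)$ and $r,\lambda,\Pi$ are adapted to the filtration of $W$, then the $W^\bot$-component of $Z$ vanishes for the minimal solution.
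\end{enumerate}
\end{thm}

In the setting of \cite{Xing}, part v) reduces \eqref{eq:bsde} to the equation studied there. Under the hypotheses of that paper, its Lemma B.2 and part iii) show that the solution constructed there is the minimal one. Parts i) and iv) contain the optimality results of \cite{FTZ}, without the exponential moments.

\section{Examples}\label{sec:ex}

\subsection{Models with a state variable}

For $\gamma,\psi>1$, an agent can always protect herself against bad states of a diffusion by consuming fast enough. The barrier that makes this precise is in the spirit of Keller \cite{Keller} and Osserman \cite{Oss}.

\begin{prop}\label{prop:state}
Let $\gamma,\psi>1$. Suppose that $dX_t=b_tdt+\alpha_tdB_t$ takes values in an open set $E\subseteq\Real^k$ on $[0,T]$, and that
\[
 |b_t|+|\alpha_t|+r_t^-\le G(X_t)
\]
for a function $G$ that is bounded on compact subsets of $E$. Then Assumption \ref{ass} holds.
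\end{prop}

\begin{cor}\label{cor:markov}
Let $\gamma,\psi>1$. In a Brownian market, let $r,\sigma,\lambda$ be locally bounded functions of a diffusion $X$ that has locally bounded coefficients and does not leave its open state space. Then \eqref{eq:bsde} has a minimal solution, the strategy it generates is optimal among all admissible strategies, and the conclusions of Theorem \ref{thm:structure} hold.
\end{cor}

\subsection{Stochastic volatility and linear diffusion}

Let $\gamma,\psi>1$. In the Heston model of \cite[Section 3.1]{Xing},
\[
 dX_t=b(\ell-X_t)dt+a\sqrt{X_t}\,dW_t,\qquad r=r_0+r_1X,
\]
and $\sigma$ and $\lambda$ are proportional to $\sqrt X$. Corollary \ref{cor:markov} applies with $E=\Real$ whenever $X$ is well defined, that is, for $b\ell\ge0$ and $X_0\ge0$. Neither the Feller condition nor a sign condition on $r_1$ is needed.

In the Kim-Omberg model of \cite[Section 3.2]{Xing}, $X$ is an Ornstein-Uhlenbeck process and $r,\lambda$ are affine in $X$. The corollary applies for all parameter values. This includes a Vasicek interest rate with constant market price of risk, which is excluded in \cite{Xing,FTZ,MM} because $r$ is unbounded from below.

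In both models the horizon is arbitrary. The parameter restrictions in \cite[Propositions 3.2 and 3.4]{Xing} and \cite[Propositions 4.1 and 4.2]{FTZ} are therefore unnecessary for optimality.

\subsection{A finite value that is not attained}

\begin{prop}\label{prop:counter}
For all $\gamma,\psi<1$ and $T>0$, there is a market with a deflator in which $v(w)$ is finite and no admissible pair is optimal.
\end{prop}

\appendix

\section{Proofs in Section \ref{sec:pref}}

\begin{proof}[Proof of Proposition \ref{prop:rep}]
Put $u_t=\delta e^{-\delta t}c_t^{1-1/\psi}$, $y_t=e^{-\delta\theta t}pV_t$, and $a=uy^{-1/\theta}$. Then $f(c,V)=\theta(a-\delta)V$, so $\int_0^Ta_tdt<\infty$ a.s. For a local martingale $M$,
\begin{equation}\label{eq:y}
 dy=-\theta ay\,dt+dM,\qquad y_T=g_Tc_T^p,\qquad gc^p=a^\theta y\ \text{ on }[0,T).
\end{equation}
We use Young's inequality
\begin{equation}\label{eq:young}
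 b^{1-\theta}a^\theta\ge(1-\theta)b+\theta a\qquad(\theta\notin(0,1)).
\end{equation}
It is reversed for $\theta\in(0,1)$, and it is an equality when $a=b$.

For $m\in\M$, write $K=K^m$ and $b=m/K$, and set $N^m=K^{1-\theta}y+\int_0^\cdot j(m,c)ds$. Whenever $N^m$ is finite, we have $N^m_T=\int j(m,c)d\kappa$, and the drift of $N^m$ is
\[
 \I_{\{K>0\}}K^{1-\theta}y\,\big[b^{1-\theta}a^\theta-(1-\theta)b-\theta a\big].
\]
Let $\hat m$ correspond to $K=\exp(-\int_0^\cdot a_sds)$. Then $\hat m_T>0$ and $N^{\hat m}$ is a nonnegative local martingale. Hence $J(\hat m,c)\le y_0=pV_0$, which gives $\Phi(c)\le y_0$ for $\theta\notin(0,1)$. For $\theta\in(0,1)$, every $N^m$ is a nonnegative local supermartingale, so again $\Phi(c)\le y_0$.

Now let $y$ be of class $D$. If $\theta\in(0,1)$, then $K^{1-\theta}\le1$, and localization with monotone convergence gives $J(\hat m,c)=y_0$. If $\theta<0$ and $J(m,c)<\infty$, then $N^m$ is a local submartingale of class $D$, so $y_0\le J(m,c)$.

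Finally let $\theta>1$ and $J(m,c)<\infty$. Since $y_T>0$, we have $m_T>0$. Put $z_t=K_t^{\theta-1}\E_t\int_{[t,T]}j(m,c)d\kappa$. Then $z\gg0$ and $z_T=y_T$. By \eqref{eq:young}, the drift of $z$ is
\[
 -(\theta-1)bz-b^{1-\theta}u^\theta\le-\theta uz^{1-1/\theta}.
\]
The function $\Psi(y,z)=((y^{1/\theta}-z^{1/\theta})^+)^\theta$ is homogeneous of degree one, and $\Psi_y=((1-(z/y)^{1/\theta})^+)^{\theta-1}$ is nondecreasing in $y$. So $\Psi$ is convex and $C^1$ on $(0,\infty)^2$. Moreover
\[
 \Psi_z\le0,\qquad y^{1-1/\theta}\Psi_y+z^{1-1/\theta}\Psi_z=0 .
\]
By convexity and Riemann sum approximation, $\Psi(y,z)-\int\nabla\Psi(y_-,z_-)\cdot d(y,z)$ is nondecreasing. Hence $\Psi(y,z)$ is a local submartingale. It is dominated by $y$ and vanishes at $T$, so it vanishes identically. Thus $y_0\le z_0=J(m,c)$.
\end{proof}

\section{Proofs in Section \ref{sec:opt}}

We use the Koml\'os type lemma \cite[Lemma A1.1]{DelS}: every sequence in $\C$ has forward convex combinations that converge a.e.\ to a $[0,\infty]$-valued process. We also use the following observation, in the manner of \cite{KS03}.

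\begin{lem}\label{lem:ui}
Let $\mathcal K$ be convex and let $F:\mathcal K\to\C$ satisfy $\sup_{\mathcal K}\av F<\infty$. Suppose that, for some $s<1$,
\[
 F\Big(\frac{k_1+\dots+k_N}N\Big)\ge N^{-s}F(k_i)\quad\text{for all }k_1,\dots,k_N\in\mathcal K\text{ and }i\le N.
\]
Then $F(\mathcal K)$ is uniformly integrable under $\prob\otimes\kappa$.
\end{lem}

\begin{proof}
Otherwise there are $\epsilon>0$, $k_i\in\mathcal K$, and disjoint sets $S_i$ with $\av{F(k_i)\I_{S_i}}\ge\epsilon$. The average $\bar k$ of $k_1,\dots,k_N$ then has $\av{F(\bar k)}\ge N^{1-s}\epsilon$, which is unbounded in $N$.
\end{proof}

The next two results concern an abstract setting. Let $(p,\theta,g)$ be any triple with
\[
 p<0,\qquad g\gg0,\qquad \theta\ne1,\qquad\text{and either }\theta>0\text{ or }\theta<p.
\]
Put $\gamma=1-p$ and define the conjugate triple by \eqref{eq:conj}, so that $p'=-p/\gamma=1-1/\gamma\in(0,1)$. Let $\X,\Y\subset\C$ be polar to each other for the pairing $\av{xy}$, and let them contain processes $x^0\gg0$ and $y^0\gg0$, respectively. Both sets are convex and closed under a.e.\ convergence. Set
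\[
 A:=\inf_\X\Phi,\qquad A':=\sup_\Y\Phi' .
\]

For $\theta\notin(0,1)$, the function $m^{1-\theta}x^p$ is convex and lower semicontinuous on $[0,\infty)^2$, and strictly convex in the interior. For $\theta<0$ this uses $1-\theta+p>1$. For $\theta\in(0,1)$, the function $m^{1-\theta'}y^{p'}$ has positive exponents with sum $1-\theta/\gamma<1$. It is concave, and strictly concave in the interior.

Wherever $j(m,x)$ is finite,
\begin{equation}\label{eq:ptw}
 j'(m,y)\le j(m,x)^{1/\gamma}(xy)^{p'} .
\end{equation}
H\"older's inequality then gives weak duality:
\begin{equation}\label{eq:weak}
 J'(m,y)^\gamma\le J(m,x)\quad\text{on }\M\times\X\times\Y,\qquad\text{hence}\quad(A')^\gamma\le A .
\end{equation}

\begin{lem}\label{lem:compact}
Let $\theta\notin(0,1)$. Let $g_n\uparrow g$ with $g_1\gg0$, and define $j_n,J_n$ with $g_n$ in place of $g$. If $(m_n,x_n)\in\M\times\X$ and $\limsup_nJ_n(m_n,x_n)\le C<\infty$, then $J(m,x)\le C$ for some $(m,x)\in\M\times\X$. Here $x$ is an a.e.\ limit of convex combinations of the $x_n$.
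\end{lem}

\begin{proof}
After passing to forward convex combinations, we have $(m_n,x_n)\to(m,x)$ a.e.\ and $\limsup_nJ_k(m_n,x_n)\le C$ for each $k$. Fatou's lemma and monotone convergence give $x\in\X$, $\int m\,d\kappa\le1$, and $J(m,x)\le C$. If $\theta>1$, add the missing mass to $m_T$. This does not increase $J$.

If $\theta<0$, no mass is missing. Indeed, \eqref{eq:ptw} gives
\[
 m_n^{(1-\theta)/\gamma}\,g_1^{1/\gamma}(y^0)^{p'}\le j_1(m_n,x_n)+x_ny^0 .
\]
By Fatou's lemma, for almost every $\omega$ the right side is bounded in $L^1(\kappa)$ along a subsequence. We have $g_1,y^0\gg0$ and $(1-\theta)/\gamma>1$. So along this subsequence $m_n(\omega)$ is uniformly $\kappa$-integrable, and $\int m\,d\kappa=1$.
\end{proof}

\begin{prop}\label{prop:abs}
\begin{enumerate}[i)]
\item $A=(A')^\gamma\in(0,\infty]$.
\item If $\theta\notin(0,1)$ and $A<\infty$, then $J$ attains its infimum $A$ on $\M\times\X$.
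\item Let $A<\infty$. If $\theta<0$, assume also that $\av{g\bar x^p}<\infty$ for some $\bar x\in\X$. Then there is $(m,x,y)\in\M\times\X\times\Y$, with $x,y>0$ on $\{m>0\}$, such that
\[
 \Phi(x)=J(m,x)=A,\qquad\Phi'(y)=J'(m,y)=A' .
\]
Moreover, $x$ minimizes $J(m,\cdot)$ and $y$ maximizes $J'(m,\cdot)$.
\item If $\theta>0$ and $A<\infty$, then $m>0$ a.e., and $x,y$ are the only optimizers of $\Phi,\Phi'$.
\end{enumerate}
\end{prop}

\begin{proof}
Part ii) is Lemma \ref{lem:compact} with $g_n=g$. The last sentence of iii) follows from the rest of iii), part i), and \eqref{eq:weak}.

\smallskip
\noindent\underline{Step 1: Part iii) for $\theta\notin(0,1)$.} Take a minimizer $(m,x)$ and write $j=j(m,x)$. Then $j>0$ and $x>0$ on $\{m>0\}$, so $A>0$. For $\theta>1$, finiteness of $j$ forces $m>0$ a.e. We set $j/x=j/m=0$ on $\{m=0\}$.

Differentiate $J$ along $(m,(1-\epsilon)x+\epsilon\tilde x)$ at $\epsilon=0$. The difference quotients are monotone by convexity, and they are bounded above by a multiple of $j$. We obtain $\av{j\tilde x/x}\le A$ for all $\tilde x\in\X$. Thus $y:=j/(Ax)\in\Y$. Since $j'(m,y)=A^{-p'}j$,
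\begin{equation}\label{eq:Jp}
 J'(\tilde m,y)\ge A^{-p'}\av{(\tilde m/m)^{1-\theta'}j},\qquad J'(m,y)=A^{1/\gamma}.
\end{equation}
We claim that, for all $\tilde m\in\M$,
\begin{equation}\label{eq:focm}
 \av{j\tilde m/m}\le A\ \text{ if }\theta>1,\qquad \av{j\tilde m/m}\ge A\ \text{ if }\theta<0 .
\end{equation}
For $\theta>1$, this follows by the same differentiation in the variable $m$.

For $\theta<0$, first let $\tilde m$ be bounded, and put $\tilde x=(1-\eta)x+\eta\bar x$ with $\eta\in(0,1)$. Then $J(\tilde m,\tilde x)<\infty$. Along the segment from $(m,x)$ to $(\tilde m,\tilde x)$, the difference quotients of $j$ are monotone and at most $j(\tilde m,\tilde x)$. On $\{m=0\}$ they are at most $\epsilon^{p-\theta}j(\tilde m,\tilde x)$, which tends to zero. Therefore
\[
 0\le\av{j\big[(1-\theta)(\tilde m/m-1)+p\eta(\bar x/x-1)\big]}\le(1-\theta)\big(\av{j\tilde m/m}-A\big)+|p|\eta A,
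\]
and the integrand is integrable. In particular $\av{j\tilde m/m}<\infty$. Letting $\eta\downarrow0$ proves the claim for bounded $\tilde m$, and the choice $\tilde m=\I_{\{T\}}$ shows $\E[j_T/m_T]<\infty$. For general $\tilde m$, use $\tilde m\wedge k$ on $[0,T)$ and put the remaining mass at $T$. Then let $k\to\infty$, using monotone convergence on $[0,T)$ and dominated convergence at $T$.

The function $t^{1-\theta'}$ is convex. It is decreasing if $\theta>1$ and increasing if $\theta<0$. Jensen's inequality for the probability density $j/A$, together with \eqref{eq:Jp} and \eqref{eq:focm}, gives $\Phi'(y)=A^{1/\gamma}$. By \eqref{eq:weak}, this number is $A'$.

\smallskip
\noindent\underline{Step 2: Part i) for $\theta\notin(0,1)$.} Let $g_n=g\wedge n(x^0)^{-p}$, with corresponding values $A_n$ and $A_n'$. Since $\av{g_n(x^0)^p}<\infty$, Step 1 applies and gives $0<A_n=(A_n')^\gamma\le(A')^\gamma$. Lemma \ref{lem:compact} gives $A\le\lim_nA_n$. Combine this with \eqref{eq:weak}.

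\smallskip
\noindent\underline{Step 3: The case $\theta\in(0,1)$.} Here $A'=\sup_{\M\times\Y}J'>0$. If $A'=\infty$, then $A=\infty$ by \eqref{eq:weak}. So let $A'<\infty$, and put $s=1-\theta/\gamma<1$. By Lemma \ref{lem:ui}, the family $\{j'(m,y)\}$ is uniformly integrable. Take a.e.\ convergent convex combinations of a maximizing sequence, and add any missing mass to $m_T$. This gives a maximizer $(m,y)$.

Mix $(m,y)$ with $z^0=(\frac1{T+1},y^0)$, giving weight $\epsilon$ to $z^0$. The resulting value is at least
\[
 (1-\epsilon)A'+\epsilon^s\av{j'(z^0)\I_{\{my=0\}}}.
\]
Hence $m,y>0$ a.e. Write $j'=j'(m,y)$. Differentiation as in Step 1 gives $\av{j'\tilde y/y}\le A'$ and $\av{j'\tilde m/m}\le A'$ for all $\tilde y\in\Y$ and $\tilde m\in\M$. Thus $x:=j'/(A'y)\in\X$, and by Jensen's inequality
\[
 J(\tilde m,x)=(A')^{-p}\av{(\tilde m/m)^{1-\theta}j'}\le(A')^\gamma,
\]
with equality for $\tilde m=m$. With \eqref{eq:weak}, this proves i) and iii).

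\smallskip
\noindent\underline{Step 4: Uniqueness.} Let $\theta>1$. If $x_1$ is optimal, Lemma \ref{lem:compact} with $x_n=x_1$ gives $m_1$ with $J(m_1,x_1)=A$. So $x_1=x$ by strict joint convexity. If $y_1$ is optimal, then $J'(m,y_1)\ge\Phi'(y_1)=\max J'(m,\cdot)$. So $y_1=y$ by strict concavity. For $\theta\in(0,1)$, exchange the roles of $x$ and $y$, and use the argument of Step 3 in place of Lemma \ref{lem:compact}.
\end{proof}

We now return to the notation of Section \ref{sec:main}. By homogeneity we take $w=1$.

\begin{proof}[Proof of Theorem \ref{thm:exist}]
By \eqref{eq:polar}, the sets $\A$ and $\D$ are polar to each other. The first contains $S^0/(T+1)\gg0$, and the second contains every deflator.

If $\gamma>1$, apply Proposition \ref{prop:abs} to $(p,\theta,g)$ with $(\X,\Y)=(\A,\D)$. If $\gamma<1$, apply it to $(p',\theta',g')$ with $(\X,\Y)=(\D,\A)$. When $\theta<0$, the required inequality holds: $\theta=p/(1-1/\psi)<p$ if $\gamma,\psi>1$, and $\theta'=p'/(1-\psi)<p'$ if $\gamma,\psi<1$.

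Part i) of the proposition gives i). Its part ii) gives existence for $\gamma,\psi>1$, and its part iii) gives existence for $\theta>0$. Raising $c_T$ to $\W_T$ does not lower the utility, so the optimizer can be taken admissible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:structure}]
Put $\ell=pv(1)$. In each of the cases a), b), c), Proposition \ref{prop:abs} provides $m\in\M$ and an admissible pair $(\W,c)$ such that:
\begin{itemize}
\item $J(m,c)=\Phi(c)=\ell\in(0,\infty)$, and $c>0$ on $\{m>0\}$;
\item $c$ optimizes $J(m,\cdot)$ over $\A$.
\end{itemize}
In case b), $(m,c)$ is any joint minimizer of $J$. Raising $c_T$ to $\W_T$ preserves these properties. Write $K=K^m$, $j=j(m,c)$, and let $P$ be the c\`adl\`ag version of
\[
 P_t:=\E_t\int_{[t,T]}j\,d\kappa .
\]

\smallskip
\noindent\underline{Step 1: First order conditions.} Let $\Lambda$ be positive, adapted, and absolutely continuous, with $\Lambda_0=1$. By integration by parts, $\Lambda\W$ is the wealth process for the consumption rate $\Lambda c-\dot\Lambda\W$, provided this rate is nonnegative.

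Let $\phi$ be optional with $\phi_T=0$ and $|\phi|\le(1+\W)^{-1}(1+\int_0^\cdot c_sds)^{-2}$. Take $\Lambda=1-\epsilon\int_0^\cdot\phi_sc_sds$. For $|\epsilon|<1/2$ we obtain the admissible plan $c^\epsilon=c(\Lambda+\epsilon\phi\W)$, which satisfies $|c^\epsilon-c|\le2|\epsilon|c$. Differentiating $J(m,c^\epsilon)$ at $\epsilon=0$ gives
\[
 0=\av{j\Big(\phi\W-\int_0^\cdot\phi_sc_sds\Big)}=\E\int_0^T\phi\,(\W j-cP)\,dt .
\]
The same perturbation applies to the pair $(K,m)$ and preserves $\M$. Since $\phi$ is arbitrary,
\begin{equation}\label{eq:foc}
 \W j=cP,\qquad Kj=mP\qquad\text{a.e.\ on }[0,T).
\end{equation}
Differentiating along segments in $\A$, as in the proof of Proposition \ref{prop:abs}, gives
\begin{equation}\label{eq:focc}
 \av{\I_{\{j>0\}}\,j\,\tilde c/c}\le\ell\qquad\text{for all }\tilde c\in\A .
\end{equation}

\smallskip
\noindent\underline{Step 2: Positivity and uniqueness.} In case a), Proposition \ref{prop:abs} gives uniqueness and $m>0$ a.e. Consider the cases b) and c), where $\theta<0$ and $\theta<p$. We claim that there is a c\`adl\`ag process $R$ such that, for each $t<T$,
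\begin{equation}\label{eq:switch}
 P_t\le K_t^{1-\theta}\W_t^pR_t\qquad\text{a.s.\ on }\{\W_t>0\}.
\end{equation}

In case b), let $(m^0,c^0)$ be as in Assumption \ref{ass}, with associated processes $K^0,\W^0,P^0$. Then $K^0\gg0$. Also $\W^0\gg0$, because $c_T^0>0$. Put
\begin{equation}\label{eq:R}
 R=(K^0)^{\theta-1}(\W^0)^{-p}P^0 .
\end{equation}
On the event where \eqref{eq:switch} fails, switch at time $t$ to $K_tm^0/K^0_t$ and $\W_tc^0/\W^0_t$. This replaces $P_t$ by the right side of \eqref{eq:switch}. It would lower $J$ if the event had positive probability.

In case c), keep $c$ and move all the mass of $m$ that remains at time $t$ to $T$. Since $m$ minimizes $J(\cdot,c)$, H\"older's inequality gives
\begin{equation}\label{eq:switchc}
 P_t\le K_t^{1-\theta}g_T\,\E_t[c_T^p]\le K_t^{1-\theta}\W_t^pR_t,\qquad R_t:=g_TD_t^p\big(\E_t[D_T^{p'}]\big)^\gamma .
\end{equation}
This proves the claim.

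Almost everywhere on $\{m>0\}\cap[0,T)$ we have $K,c,j>0$. By \eqref{eq:foc}, also $P,\W>0$ there, and $a:=m/K=c/\W=j/P$. Hence
\begin{equation}\label{eq:Pa}
 P=j/a=g\,a^{p-\theta}K^{1-\theta}\W^p .
\end{equation}
Comparing with \eqref{eq:switch} yields $g\,a^{p-\theta}\le R$. So $m\le\bar aK$ a.e.\ on $[0,T)$, for a finite random variable $\bar a$. Gronwall's inequality gives $m_T=K_T>0$. Therefore $c_T>0$, $j_T>0$, and $K,\W,P\gg0$.

Suppose that $S=\{m=0\}\cap[0,T)$ is not null. By \eqref{eq:foc}, $c=0$ on $S$. Put
\[
 \phi=\I_S\min(1,K^{\theta-1}\W^{-p}),\qquad \Lambda=\exp\Big(-\epsilon\int_0^\cdot\phi_sds\Big),
\]
and let $m^\epsilon=\Lambda(m+\epsilon\phi K)\in\M$ and $c^\epsilon=\Lambda(c+\epsilon\phi\W)\in\A$. In case c), $J(m^\epsilon,c)=\av{\Lambda^{1-\theta}j}<\ell$. In case b), with $s=1-\theta+p>1$,
\[
 J(m^\epsilon,c^\epsilon)\le\av{\Lambda^sj}+\epsilon^s\av g=\ell-s\epsilon\,\E\int_0^T\phi P\,dt+o(\epsilon)<\ell
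\]
for small $\epsilon$. Both conclusions are impossible. Thus $m>0$ a.e.

In case b), Lemma \ref{lem:compact} shows that every optimal plan is part of a joint minimizer. All joint minimizers are positive, so strict convexity gives uniqueness. In case c), any optimal $c_1$ satisfies $J(m,c_1)\ge\Phi(c_1)=\max J(m,\cdot)$, so $c_1=c$ by strict concavity.

\smallskip
\noindent\underline{Step 3: Statements i) and ii).} In all cases we now have $K,\W,P\gg0$. Also $a=m/K=c/\W=j/P$ and \eqref{eq:Pa} hold a.e.\ on $[0,T)$, and $K=\exp(-\int_0^\cdot a_sds)$. Since $P+\int_0^\cdot a_sP_sds$ is a martingale, $h:=P/K$ is a local martingale. It equals $j/m$ a.e. Define
\begin{equation}\label{eq:L}
 y:=K^{\theta-1}P,\qquad L_t:=e^{\delta\theta t}\,\W_t^{-p}\,y_t .
\end{equation}
Then $L_T=1$ and $L_0=\ell$. Since $\theta-p=\theta/\psi$, \eqref{eq:Pa} reads $a=\delta^\psi L^{-\psi/\theta}$. The process $y=K^\theta h$ satisfies \eqref{eq:y}, which says that $V^*=e^{\delta\theta t}y/p$ is a utility process for $c$. This proves i).

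By \eqref{eq:L}, $D^*=P/(\ell\W)$, which equals $j/(\ell c)$ a.e. Hence $D^*\W+\int_0^\cdot D^*_sc_sds=(P+\int_0^\cdot j_sds)/\ell$ is a martingale, and \eqref{eq:focc} gives $D^*\in\D$.

Let $(\tilde\W,\tilde c)$ be admissible. After adding $(\W,c)$ to it, we may assume $\tilde\W\gg0$. Fix $s<t$ and $G\in\F_s$. On $G$, replace $c$ by $(\W_s/\tilde\W_s)\tilde c$ on $[s,t)$, and by $(\W_s\tilde\W_t/(\tilde\W_s\W_t))c$ on $[t,T]$. The new plan is in $\A$, so its pairing with $D^*$ is at most $1=\av{cD^*}$. This means
\[
 \E\Big[\I_G\frac{\W_s}{\tilde\W_s}\Big(\int_s^tD^*_u\tilde c_u\,du+D^*_t\tilde\W_t\Big)\Big]\le\E[\I_GD^*_s\W_s].
\]
Since $G$ is arbitrary, the supermartingale property follows.

\smallskip
\noindent\underline{Step 4: Statement iii).} The process $P$ is of class $D$. We show that $y$ is as well.
\begin{itemize}
\item If $\theta>1$, then $y\le P$.
\item If $\theta\in(0,1)$, then $y_\tau=\E_\tau\int j(m^\tau,c)d\kappa$ for every stopping time $\tau$, where $m^\tau=\I_{[\tau,T]}m/K_\tau\in\M$. The family $\{j(\tilde m,c):\tilde m\in\M\}$ is uniformly integrable by Lemma \ref{lem:ui}.
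\item In case b) with $L$ bounded, $a$ is bounded. So $y$ and $h$ are at most a constant times $P$. In particular $h$ is a martingale.
\item In case c), \eqref{eq:switchc} gives $y_t\le g_T\E_t[c_T^p]$ and $J(\I_{\{T\}},c)<\infty$. Differentiating $J(\cdot,c)$ from $m$ towards $\I_{\{T\}}$ gives $\E[h_T]\ge\ell=h_0$. So $h$ is a martingale here too.
\end{itemize}

For $\tilde m\in\M$, the process $K^{\tilde m}h+\int_0^\cdot\tilde m_sh_sds$ is a nonnegative local martingale. Hence $\av{j\tilde m/m}=\av{h\tilde m}\le\ell$, with equality if $h$ is a martingale. Moreover
\begin{equation}\label{eq:dualJ}
 J'(\tilde m,D^*)=\ell^{-p'}\av{(\tilde m/m)^{1-\theta'}j}.
\end{equation}
If $\theta>0$, or if $h$ is a martingale, Jensen's inequality gives $\Phi'(D^*)=\ell^{1/\gamma}=\Theta$.

Finally, in case b), \eqref{eq:switch} reads
\begin{equation}\label{eq:LR}
 e^{-\delta\theta t}L_t\le R_t .
\end{equation}
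If $r$ is bounded from below, take $m^0=\I_{\{T\}}$ and $\W^0=S^0$. Then $R_t=g_T\E_t[(S^0_T/S^0_t)^p]$ is bounded.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bsde}]
Let $Y$ be any It\^o process with $dY=-F\,dt+Z\cdot dB$ and $Y_T=0$. Define $\nu,\W,c,Q$ by \eqref{eq:feedback}, with $c_T=\W_T$. Put
\[
 a=\delta^\psi e^{-\psi Y/\theta},\qquad K=e^{-\int_0^\cdot a_sds},\qquad P=e^{-\delta\theta t}K^{1-\theta}\W^pe^Y,\qquad h=P/K,
\]
and let $m\in\M$ correspond to $K$. Then $j:=j(m,c)=mh$. It\^o's formula and $\theta-p=\theta/\psi$ give
\begin{equation}\label{eq:h}
 \frac{dh}h=\big(H(t,Y,Z)-F\big)dt+\eta\cdot dB,\qquad\eta:=Z+p\nu=\nabla_zH(t,Y,Z).
\end{equation}
If $(Y,Z)$ is a solution, then $h=h_0Q$, and $P+\int_0^\cdot j_sds$ is a nonnegative local martingale. Hence
\begin{equation}\label{eq:super}
 \E_t\int_{[t,T]}j\,d\kappa\le P_t,\qquad\av{h\tilde m}\le h_0\quad\text{for all }\tilde m\in\M .
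\end{equation}

\smallskip
\noindent\underline{Step 1: $\log L$ is a solution.} Let Assumption \ref{ass} hold. By \eqref{eq:L} and martingale representation, $Y=\log L$ is an It\^o process, say $dY=-F\,dt+Z\cdot dB$. Let $\nu^*$ be the volatility of $\W^*$. Then
\[
 dD^*/D^*=-(r+k)dt+(Z-\gamma\nu^*)\cdot dB
\]
for some process $k$. For $e\in\mathbb Q^d$, apply Theorem \ref{thm:structure} ii) to the wealth process with volatility $\Pi e$ and no consumption before $T$. This gives $\Pi e\cdot(\lambda+Z-\gamma\nu^*)\le k$ a.e. Since $e$ is arbitrary, $\gamma\nu^*=\lambda+\Pi Z$. So the optimal strategy is \eqref{eq:feedback}, and the processes $P,h$ above are those of the previous proof. As $h$ is a local martingale, \eqref{eq:h} yields $F=H(t,Y,Z)$.

\smallskip
\noindent\underline{Step 2: Minimality.} Let $(Y,Z)$ and $(\tilde Y,\tilde Z)$ be solutions, with $a,\eta,h,P$ associated with the first. Put $x=Y-\tilde Y$, $\zeta=Z-\tilde Z$, $\beta=\theta/\psi$, and $M=\mathrm{Id}+\frac p\gamma\Pi$. Since $H$ is quadratic in $z$,
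\[
 dx=\Big[\tfrac12\zeta\cdot M\zeta+\beta a\,(e^{x/\beta}-1)\Big]dt+\zeta\cdot(dB-\eta\,dt).
\]
The eigenvalues of $M$ lie in $\{1,1/\gamma\}$. Take $0<k\le\min(1,1/\gamma)$ and $\varphi(x)=(1-e^{-kx})^+$. By the It\^o-Tanaka formula, $h\varphi(x)$ is the sum of a local martingale, a nondecreasing process, and
\[
 \int_0^\cdot\I_{\{x>0\}}\,h\,a\,ke^{-kx}\beta\,(e^{x/\beta}-1)\,dt .
\]
The integrand is nonnegative for either sign of $\beta$. If $Q$ is a martingale, then $h\varphi(x)$ is a nonnegative submartingale of class $D$ that vanishes at $T$. Hence $x\le0$. This proves iii), and also the minimality of $\log L$ in case c).

In case a), we have $\beta>0$, and we also take $k\le1/\beta$. Then $\beta(e^{x/\beta}-1)\ge(e^{kx}-1)/k$ for $x>0$, so the integrand is at least $ha\varphi(x)$. Therefore $P\varphi(x)=Kh\varphi(x)$ is a local submartingale. For $Y=\log L$ the process $P$ is of class $D$, and again $x\le0$.

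In case b), use in \eqref{eq:R} the pair $(m^0,c^0)$ generated by $(\tilde Y,\tilde Z)$. By \eqref{eq:super}, $R_t\le e^{-\delta\theta t}e^{\tilde Y_t}$. So \eqref{eq:LR} gives $\log L\le\tilde Y$. This completes i).

\smallskip
\noindent\underline{Step 3: Statement ii).} One direction is i). For the other, let $(Y,Z)$ be a solution. If $\gamma>1$, then $K^\theta h$ satisfies \eqref{eq:y}, so $\W^pe^Y/p$ is a utility process for $c$. Proposition \ref{prop:rep} then gives Assumption \ref{ass}.

If $\gamma<1<\psi$, put $D=P/(P_0\W)$. By It\^o's formula,
\[
 dD/D=-r\,dt+(Z-\gamma\nu)\cdot dB,\qquad\Pi(Z-\gamma\nu)=-\lambda,
\]
so $D$ is a deflator. Identity \eqref{eq:dualJ} holds for $D$, with $P_0$ in place of $\ell$. If $\theta>1$, take $\tilde m=m$ there. If $\theta\in(0,1)$, apply H\"older's inequality. In both cases \eqref{eq:super} gives $\Phi'(D)\le P_0^{1/\gamma}$. So $v(1)$ is finite by Theorem \ref{thm:exist} i).

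\smallskip
\noindent\underline{Step 4: Statement iv).} Take $m^0=\I_{\{T\}}$, and let $\W^0$ have volatility $\lambda/\gamma$ and no consumption before $T$. Then
\[
 (\W^0)^p=\exp\Big(p\int_0^\cdot\big(r+\tfrac1{2\gamma}|\lambda|^2\big)dt\Big)\,\mathcal E\Big(\frac p\gamma\int\lambda\cdot dB\Big).
\]
So $R_t=g_T\E_t[(\W^0_T/\W^0_t)^p]$ is bounded. Hence b) holds and $L$ is bounded by \eqref{eq:LR}. Step 4 of the previous proof shows that $h=h_0Q$ is a martingale.

\smallskip
\noindent\underline{Step 5: Statement v).} Work on Wiener space and fix $t_0\in(0,T)$. Step 2 applies unchanged when $(\tilde Y,\tilde Z)$ solves \eqref{eq:bsde} only on $[t_0,T]$. Let $\tau$ be an invertible, measure preserving, ergodic transformation of the path $(W^\bot_s)_{s\le t_0}$. Extend it so that it fixes $W$ and the increments of $W^\bot$ after $t_0$. Then $(Y,Z)\circ\tau$ is a solution on $[t_0,T]$, so $Y_{t_0}\le Y_{t_0}\circ\tau$. The two sides have the same law, hence they are equal. By ergodicity, $Y_{t_0}$ is a function of $W$. Thus $Y$ is independent of $W^\bot$, and their covariation vanishes.
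\end{proof}

\section{Proofs in Section \ref{sec:ex}}

\begin{proof}[Proof of Proposition \ref{prop:state}]
We may assume $G\ge1$. Let $s=1-\theta+p>1$ and $\epsilon\in(0,1)$. Take a smooth, locally finite partition of unity $(\chi_n)$ on $E$ with compact supports. For sufficiently small weights $\epsilon_n>0$, the function $\chi=\sum_n\epsilon_n\chi_n$ is positive and satisfies
\[
 G^2\big(\chi+|\nabla\chi|+|\nabla^2\chi|\big)\le\epsilon\quad\text{on }E .
\]
The drift and volatility of $\chi(X)$ are then bounded by $C\epsilon$, where $C$ denotes constants independent of $\epsilon$. Put $a=\chi(X)^{-2}\ge1$. Then $r^-\le\epsilon a$, and by It\^o's formula the drift of $a^{s-1}$ is at most $C\epsilon a^s$.

Let $K=\exp(-\int_0^\cdot a_tdt)$, with corresponding $m\in\M$. Since $a$ is continuous, $m_T>0$. The pair $(KS^0,mS^0)$ is admissible. For small $\epsilon$, the drift of $N=K^s(S^0)^pa^{s-1}$ is at most
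\[
 aN(-s+|p|\epsilon+C\epsilon)\le-aN=-m^s(S^0)^p .
\]
Also $N_T\ge m_T^s(S^0_T)^p$. Thus $\av{m^s(S^0)^p}\le N_0$. Since $g$ is bounded, $J(m,mS^0)=\av{g\,m^s(S^0)^p}<\infty$.
\end{proof}

Corollary \ref{cor:markov} follows from Proposition \ref{prop:state} and Theorems \ref{thm:structure} and \ref{thm:bsde}.

\begin{proof}[Proof of Proposition \ref{prop:counter}]
Here $\theta<0$, $p>0$, and $q:=1-1/\psi<0$. Let $t_0=T/2$, and let $\xi\ge1$ be a finite random variable with $\E[\xi^{-\theta}]=\infty$. Let $\F_t$ be trivial for $t<t_0$ and equal to $\sigma(\xi)$ afterwards. There is no risky asset, and $r=\xi\,\I_{[t_0,T]}$. Then $1/S^0$ is a deflator. All optional processes are deterministic before $t_0$.

For a plan $c$, put $u=g^{1/\theta}c^q\in(0,\infty]$, so that $j(m,c)=m^{1-\theta}u^\theta$. By H\"older's inequality, for an interval $I$,
\begin{equation}\label{eq:hold}
 \int_Im^{1-\theta}u^\theta\,d\kappa\ge\Big(\int_Im\,d\kappa\Big)^{1-\theta}\Big(\int_Iu\,d\kappa\Big)^\theta .
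\end{equation}
Choose $m$ supported on $[0,t_0)$ and proportional to $u\wedge n$, and let $n\to\infty$. This shows
\[
 \Phi(c)\le\Gamma(c):=\Big(\int_0^{t_0}u_t\,dt\Big)^\theta .
\]
Under the constraint $\int_0^{t_0}c_tdt\le1$, the functional $\Gamma$ has a unique maximizer $\hat c$. It is proportional to $e^{-\delta\psi t}$, it satisfies $\int_0^{t_0}\hat c_tdt=1$, and $0<\Gamma(\hat c)<\infty$.

Let $c^\epsilon=(1-\epsilon)\hat c$ on $[0,t_0)$ and $c^\epsilon=\epsilon S^0/(1+t_0)$ on $[t_0,T]$. This plan is admissible, and for it $\int_{[t_0,T]}u\,d\kappa\le C_\epsilon/\xi$ with a constant $C_\epsilon$. If the constant $K^m_{t_0}$ is positive, then \eqref{eq:hold} and $\E[\xi^{-\theta}]=\infty$ give $J(m,c^\epsilon)=\infty$. If $K^m_{t_0}=0$, then \eqref{eq:hold} gives $J(m,c^\epsilon)\ge\Gamma(c^\epsilon)$. Hence $\Phi(c^\epsilon)=(1-\epsilon)^p\,\Gamma(\hat c)$, and $v(1)=\Gamma(\hat c)/p$ is finite and positive.

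An optimal plan $c$ would have to equal $\hat c$ before $t_0$. It would then exhaust the wealth, so $c_T=0$ and $\Phi(c)\le J(\I_{\{T\}},c)=0$. This is a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BY} R.~Bansal and A.~Yaron, \emph{Risks for the long run: a potential resolution of asset pricing puzzles}, J. Finance, 59 (2004), 1481--1509.

\bibitem{BL} E.~Bayraktar and E.~Lawless, \emph{Infinite horizon optimal consumption: intertemporal hedging under Epstein-Zin preferences}, arXiv:2606.02945.

\bibitem{CCFM} H.~N. Chau, A.~Cosso, C.~Fontana, and O.~Mostovyi, \emph{Optimal investment with intermediate consumption under no unbounded profit with bounded risk}, J. Appl. Probab., 54 (2017), 710--719.

\bibitem{DelS} F.~Delbaen and W.~Schachermayer, \emph{A general version of the fundamental theorem of asset pricing}, Math. Ann., 300 (1994), 463--520.

\bibitem{DE} D.~Duffie and L.~Epstein, \emph{Stochastic differential utility}, Econometrica, 60 (1992), 353--394.

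\bibitem{DS} D.~Duffie and C.~Skiadas, \emph{Continuous-time security pricing: a utility gradient approach}, J. Math. Econom., 23 (1994), 107--131.

\bibitem{DUW} B.~Dumas, R.~Uppal, and T.~Wang, \emph{Efficient intertemporal allocations with recursive utility}, J. Econom. Theory, 93 (2000), 240--259.

\bibitem{EPQ} N.~El~Karoui, S.~Peng, and M.~C. Quenez, \emph{Backward stochastic differential equations in finance}, Math. Finance, 7 (1997), 1--71.

\bibitem{FTZ} Z.~Feng, D.~Tian, and H.~Zheng, \emph{Consumption-investment optimization with Epstein-Zin utility in unbounded non-Markovian markets}, arXiv:2407.19995.

\bibitem{Geo} P.-Y. Geoffard, \emph{Discounting and optimizing: capital accumulation problems as variational minmax problems}, J. Econom. Theory, 69 (1996), 53--70.

\bibitem{HHJ} M.~Herdegen, D.~Hobson, and J.~Jerome, \emph{The infinite-horizon investment-consumption problem for Epstein-Zin stochastic differential utility. II}, Finance Stoch., 27 (2023), 159--188.

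\bibitem{HIM} Y.~Hu, P.~Imkeller, and M.~M\"uller, \emph{Utility maximization in incomplete markets}, Ann. Appl. Probab., 15 (2005), 1691--1712.

\bibitem{HLT} Y.~Hu, G.~Liang, and S.~Tang, \emph{Utility maximization in constrained and unbounded financial markets: applications to indifference valuation, regime switching, consumption and Epstein-Zin recursive utility}, arXiv:1707.00199.

\bibitem{Keller} J.~B. Keller, \emph{On solutions of $\Delta u=f(u)$}, Comm. Pure Appl. Math., 10 (1957), 503--510.

\bibitem{KSS} H.~Kraft, T.~Seiferling, and F.~T. Seifried, \emph{Optimal consumption and investment with Epstein-Zin recursive utility}, Finance Stoch., 21 (2017), 187--226.

\bibitem{KS99} D.~Kramkov and W.~Schachermayer, \emph{The asymptotic elasticity of utility functions and optimal investment in incomplete markets}, Ann. Appl. Probab., 9 (1999), 904--950.

\bibitem{KS03} D.~Kramkov and W.~Schachermayer, \emph{Necessary and sufficient conditions in the problem of optimal investment in incomplete markets}, Ann. Appl. Probab., 13 (2003), 1504--1516.

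\bibitem{MX} A.~Matoussi and H.~Xing, \emph{Convex duality for Epstein-Zin stochastic differential utility}, Math. Finance, 28 (2018), 991--1019.

\bibitem{MM} M.~Monoyios and O.~Mostovyi, \emph{Stability of the Epstein-Zin problem}, Math. Finance (2024), doi:10.1111/mafi.12434.

\bibitem{Nutz} M.~Nutz, \emph{The Bellman equation for power utility maximization with semimartingales}, Ann. Appl. Probab., 22 (2012), 363--406.

\bibitem{Oss} R.~Osserman, \emph{On the inequality $\Delta u\ge f(u)$}, Pacific J. Math., 7 (1957), 1641--1647.

\bibitem{SS} M.~Schroder and C.~Skiadas, \emph{Optimal consumption and portfolio selection with stochastic differential utility}, J. Econom. Theory, 89 (1999), 68--126.

\bibitem{Tai} H.~M. Tai, \emph{Consumption and investment in incomplete markets with Epstein-Zin preferences in infinite horizon}, arXiv:2607.17557.

\bibitem{Xing} H.~Xing, \emph{Consumption-investment optimization with Epstein-Zin utility in incomplete markets}, Finance Stoch., 21 (2017), 227--262; arXiv:1501.04747.

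\end{thebibliography}

\end{document}
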